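\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\def\eps{\varepsilon}
\def\calR{\mathcal R}
\def\calN{\mathcal N}

\title{Bounded Representations of Tolerance Graphs:\\
A Proof of the Golumbic--Monma Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tolerance representation assigns to every vertex an interval and a positive tolerance. Two vertices are adjacent when their intervals overlap by at least the smaller of their tolerances. The representation is \emph{bounded} if no tolerance exceeds the length of its interval. Every graph with a bounded representation is a cocomparability graph. Golumbic and Monma conjectured in the early 1980s that, for tolerance graphs, this necessary condition is also sufficient. In this paper, we prove their conjecture.

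We regard the bounded vertices as a partial representation, which we first reorder and then extend to the remaining vertices. This also gives a polynomial-time algorithm that turns a tolerance representation into a bounded one whenever the graph has one.

Deciding whether a cocomparability graph has a bounded representation is NP-complete, because of the metric constraints involved. Our result shows that allowing unbounded tolerances never helps to overcome these constraints.
\end{abstract}

\noindent{\it Keywords:} intersection representation, tolerance graph, bounded tolerance graph, cocomparability graph, parallelogram graph, partial representation extension

\section{Introduction}

A representation of a graph by intervals carries two kinds of information: the order of the endpoints and the distances between them. A recurring question about intersection graphs is how much the distances matter. The classical positive answer is the theorem of Roberts~\cite{roberts}, by which every proper interval graph can be drawn with intervals of unit length. For the background, see the books~\cite{agt,gt}.

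Klav\'{\i}k et al.~\cite{kkorssv} showed how fragile such an answer can be. Once some intervals are pre-drawn, a partial representation may extend to a proper representation but to no unit one. When the endpoints are confined to given ranges, the problem is NP-complete for unit intervals~\cite{kkorssv} and polynomial for proper intervals~\cite{bko}. A similar gap separates a limited number of lengths from limited nesting~\cite{kos}.

One of the oldest open questions of this kind concerns \emph{tolerance graphs}. They were introduced by Golumbic and Monma~\cite{gm} in 1982, and model intervals which tolerate a certain amount of overlap. If no tolerance exceeds the length of its interval, the non-adjacent pairs are ordered from left to right, so the complement of the graph has a transitive orientation. Golumbic and Monma conjectured that the lack of such an orientation is the only reason why a tolerance graph may need larger tolerances; see~\cite{gm,gmt,gt}.

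The conjecture was proved for complements of trees by Andreae, Hennig and Parra~\cite{ahp}, and for complements of bipartite graphs by Parra~\cite{parra}. The strongest earlier result we know of is due to Mertzios and Zaks~\cite{mz}. They prove it for graphs having a representation with exactly one unbounded vertex, and for graphs without three independent vertices whose neighborhoods are nested.

The topological counterpart of the conjecture is a theorem of Felsner~\cite{felsner}: a tolerance graph whose complement is transitively orientable is an intersection graph of trapezoids between two parallel lines. Bounded representations correspond to parallelograms instead of trapezoids~\cite{langley,bfil}. So what is missing is a metric condition, namely that the two bases of each trapezoid have the same length. In general this condition is a serious obstacle. Trapezoid graphs can be recognized in polynomial time~\cite{ms}, while recognizing parallelogram graphs among them is NP-complete~\cite{msz}.

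In this paper, we prove the conjecture in full. We approach it as a question about extending a partial representation, in which the bounded vertices are already drawn and the unbounded ones have to be added.

\subsection{Classes and Problems in Consideration}

All graphs are finite and simple, and an \emph{order} is a finite strict partial order.

\heading{Studied Classes.}
A \emph{tolerance representation} of a graph $G$ assigns to each vertex $v$ a closed interval $I_v=[a_v,b_v]$ and a tolerance $t_v>0$ such that, for distinct $v$ and $w$,
$$vw\in E(G)\iff |I_v\cap I_w|\ge\min\{t_v,t_w\}.$$
A vertex $v$ is \emph{bounded} if $t_v\le|I_v|$, and \emph{unbounded} otherwise. The representation is \emph{bounded} if all its vertices are bounded. (This traditional term does not refer to the bounds on positions studied in~\cite{kkorssv,bko}.) Graphs having these representations are called \emph{tolerance graphs} and \emph{bounded tolerance graphs}.

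The \emph{incomparability graph} of an order joins every two distinct incomparable elements, and the \emph{comparability graph} is its complement. A \emph{cocomparability graph} is the incomparability graph of some order. A bounded representation of $G$ defines an order by
\begin{equation}\label{eq:order}
v<w\iff b_v-a_w<\min\{t_v,t_w\},
\end{equation}
and $G$ is its incomparability graph; see Lemma~\ref{lem:diagonal}. The orders obtained in this way are \emph{bounded tolerance orders}.

\heading{Studied Problem.}
The constructive form of the conjecture is the following problem.

\begin{center}
\fbox{\begin{tabular}{rp{10cm}}
{\bf Problem:}&\textsc{BoundTol} (Bounding the Tolerances)\\
{\bf Input:}&A graph $G$ with a tolerance representation in rational numbers.\\
{\bf Output:}&A bounded tolerance representation of $G$, or the answer that none exists.
\end{tabular}}
\end{center}

\subsection{Contribution and Outline}

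Our main result is the conjecture of Golumbic and Monma.

\begin{theorem}\label{thm:main}
A graph is a bounded tolerance graph if and only if it is both a tolerance graph and a cocomparability graph.
\end{theorem}

We prove it in a stronger form, in which the left-to-right order may be prescribed.

\begin{theorem}\label{thm:orders}
Every order whose incomparability graph is a tolerance graph is a bounded tolerance order.
\end{theorem}

\noindent This contains the theorem of Bogart et al.~\cite{bilt} that being a bounded tolerance order depends only on the comparability graph.

The main idea is not to repair the unbounded vertices one by one. We delete all of them, and remember only three types of inequalities which they impose on the bounded vertices. These inequalities are weak enough to survive a rearrangement of the bounded vertices into the prescribed order. They are also strong enough to let us insert all the deleted vertices back as bounded ones. Every step is constructive.

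\begin{theorem}\label{thm:algorithm}
\textsc{BoundTol} can be solved in polynomial time.
\end{theorem}

Transitive orientations can be found in polynomial time~\cite{agt}. So for the decision version, Theorem~\ref{thm:main} removes the need for a representation in the input.

\begin{corollary}
Given a graph which is known to be a tolerance graph, one can decide in polynomial time whether it is a bounded tolerance graph.
\end{corollary}

\section{Notation, Preliminaries and Structure}\label{sec:prelim}

We write $n$ for the number of vertices of $G$. For a given tolerance representation, $B$ is the set of its bounded vertices and $U$ is the set of its unbounded vertices. The set of neighbors of $u$ is $N(u)$.

\heading{Orders.}
Let $M$ be a set of elements of an order. It is \emph{convex} if $s<v<w$ and $s,w\in M$ imply $v\in M$. It is \emph{connected} if it induces a connected subgraph of the comparability graph. It is \emph{autonomous} if each element outside $M$ is smaller than all of $M$, greater than all of $M$, or incomparable with all of $M$. \emph{Reversing} an autonomous set means reversing all relations inside it. The result is an order with the same comparability graph. We also use the following consequence of transitivity.
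\begin{itemize}
\item[(T)] If $v$ is comparable with two incomparable elements, then it is smaller than both or greater than both.
\end{itemize}

\heading{Diagonal Representations.}
We work with a planar form of the parallelogram model. Up to a change of coordinates, it is the model used by Giannopoulou and Mertzios~\cite{gia}. The two lemmas of this section are known, and we include their short proofs.

A point $p$ of the plane has coordinates $x(p)$ and $y(p)$, and its \emph{height} is $h(p)=y(p)-x(p)$. We write $p\le q$ if the inequality holds in both coordinates, and $p\ll q$ if it is strict in both.

A \emph{diagonal representation} assigns to each element $v$ a segment of slope one, possibly a single point. Its endpoints are denoted by $\ell_v\le r_v$, and their common height by $h_v$. It represents the order
$$v<w\iff r_v\ll\ell_w.$$
The \emph{mirror} is the map $\mu(x,y)=(-y,-x)$. It preserves heights, exchanges left and right endpoints, and reverses the represented order.

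\begin{lemma}\label{lem:diagonal}
For a bounded representation of $G$, the segments with the endpoints
\begin{equation}\label{eq:segments}
\ell_v=(a_v+t_v,\;a_v),\qquad r_v=(b_v,\;b_v-t_v)
\end{equation}
represent the order~\eqref{eq:order}, and $G$ is its incomparability graph. Conversely, every order with a diagonal representation is a bounded tolerance order.
\end{lemma}

\begin{proof}
Both points have height $-t_v$, and $\ell_v\le r_v$ says that $v$ is bounded. The relation $r_v\ll\ell_w$ says that $b_v-a_w$ is less than both $t_w$ and $t_v$. The vertices $v$ and $w$ are adjacent exactly when all four numbers
$$b_v-a_v,\qquad b_w-a_w,\qquad b_v-a_w,\qquad b_w-a_v$$
are at least $\min\{t_v,t_w\}$. For the first two this follows from boundedness, so adjacency is the same as incomparability.

Conversely, translate a diagonal representation so that all heights are negative. It is then of the form~\eqref{eq:segments} with $t_v=-h_v$, $a_v=y(\ell_v)$ and $b_v=x(r_v)$.
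\end{proof}

For a general tolerance representation, we use~\eqref{eq:segments} for the vertices of $B$ only. We call the result its \emph{partial representation}.

\begin{lemma}\label{lem:unbounded}
The set $U$ is independent. A vertex $u\in U$ is adjacent to $v\in B$ if and only if the point $q=(b_u,a_u)$ satisfies
\begin{equation}\label{eq:adjacent}
x(\ell_v)\le x(q),\qquad y(r_v)\ge y(q),\qquad h_v\ge h(q).
\end{equation}
\end{lemma}

\begin{proof}
Since $|I_u|<t_u$, a vertex $v$ is adjacent to $u$ exactly when $|I_u\cap I_v|\ge t_v$. This means that $v$ is bounded and that $b_u-a_v$, $b_v-a_u$ and $b_u-a_u$ are at least $t_v$. These three conditions are~\eqref{eq:adjacent}.
\end{proof}

\heading{Structure.}
Let $P$ be an order whose incomparability graph is the tolerance graph $G$. The partial representation defines an order on $B$ with the same comparability graph as the restriction $P|_B$, but the two orders may differ. In Section~\ref{sec:respect}, we describe the inequalities imposed by the unbounded vertices. In Section~\ref{sec:reorder}, we turn the partial representation into a representation of $P|_B$ which still satisfies them. In Section~\ref{sec:extend}, we add the vertices of $U$ and prove the theorems.

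\section{Representations Respecting Neighborhoods}\label{sec:respect}

Consider a diagonal representation of an order on $B$. For $s<w$, we put
$$\alpha(s,w)=y(r_s)-x(\ell_w).$$
This is the height of the lower right corner of the axis-parallel rectangle spanned by $r_s$ and $\ell_w$. Since $r_s\ll\ell_w$, we have
\begin{equation}\label{eq:alpha}
\alpha(s,w)<\min\{h_s,h_w\}.
\end{equation}

The representation \emph{respects} a set $N\subseteq B$ if the following holds for all $s,w\in N$ with $s<w$, and all $v\in B\setminus N$.
\begin{itemize}
\item[(R1)] If $s<v$, then $x(\ell_w)<x(\ell_v)$.
\item[(R2)] If $v<w$, then $y(r_v)<y(r_s)$.
\item[(R3)] If $v$ is incomparable with both $s$ and $w$, then $h_v<\alpha(s,w)$.
\end{itemize}
It respects a family $\calN$ if it respects each member. The mirror exchanges (R1) with (R2) and preserves (R3). Moreover, \emph{every respected set is convex}, since $s<v<w$ would contradict (R1).

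\begin{lemma}\label{lem:respects}
The partial representation of a tolerance representation respects $N(u)$ for every $u\in U$.
\end{lemma}

\begin{proof}
Let $s,w\in N(u)$ with $s<w$, and let $q$ be the point from Lemma~\ref{lem:unbounded}. Then $x(\ell_w)\le x(q)$ and $y(r_s)\ge y(q)$, so $\alpha(s,w)\ge h(q)$. We show that a vertex $v\in B$ violating one of the three conditions satisfies~\eqref{eq:adjacent}, and hence belongs to $N(u)$.

If (R1) fails, then $x(\ell_v)\le x(\ell_w)\le x(q)$ and $y(\ell_v)>y(r_s)\ge y(q)$. These imply~\eqref{eq:adjacent}. If (R2) fails, the same argument applies to the point $r_v$.

Suppose that (R3) fails, so $h_v\ge\alpha(s,w)\ge h(q)$. If $x(\ell_v)>x(\ell_w)$, then $y(\ell_v)=x(\ell_v)+h_v>y(r_s)$, and so $s<v$. If $y(r_v)<y(r_s)$, then $x(r_v)=y(r_v)-h_v<x(\ell_w)$, and so $v<w$. Both are excluded. Thus $x(\ell_v)\le x(\ell_w)\le x(q)$ and $y(r_v)\ge y(r_s)\ge y(q)$.
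\end{proof}

\heading{Integer Coordinates.}
The next lemma lets us work on a grid. It also keeps the numbers short in the algorithm.

\begin{lemma}\label{lem:grid}
If an order on $B$ has a diagonal representation respecting $\calN$, then it has one with integer coordinates whose bit lengths are polynomial in $|B|$. Given $\calN$ and a rational representation respecting it, the integer one can be computed in polynomial time.
\end{lemma}

\begin{proof}
Take the coordinates of the endpoints as variables. Require $h(\ell_v)=h(r_v)$ for each $v$. For every two $x$-coordinates, and for every two $y$-coordinates, require the relation $<$, $=$ or $>$ which holds in the given representation. This fixes the order and guarantees (R1) and (R2). Finally, add the inequalities from (R3), of which at most $|B|^3$ are distinct.

This linear system is feasible and homogeneous, and its coefficients are integers of constant size. It stays feasible when each strict inequality is required to have slack at least one. Linear programming~\cite{karmarkar} gives a rational solution of polynomial size, which we multiply by a common denominator.
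\end{proof}

\section{Reordering Partial Representations}\label{sec:reorder}

In this section, $\calN$ is a fixed family of subsets of $B$. We prove the following.

\begin{proposition}\label{prop:reorder}
Let $Q$ and $P$ be orders on $B$ with the same comparability graph. If $Q$ has a diagonal representation respecting $\calN$, then so does $P$.
\end{proposition}

An autonomous set $M$ is called \emph{free} if the following holds for every $N\in\calN$: if $N$ contains an element of $B\setminus M$ comparable with the elements of $M$, then $M\subseteq N$ or $M\cap N=\emptyset$. A set is \emph{reversible} if it is autonomous, connected and free. We first realize the reversal of one reversible set geometrically. Then we show that such reversals lead from $Q$ to $P$.

\subsection{Reversing One Set}

We shrink the set almost to a point and mirror it. This operation is familiar from proofs of comparability invariance; see~\cite{bilt,gt}. Our task is to choose the point so that (R1)--(R3) are preserved.

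\begin{lemma}\label{lem:twopairs}
In a diagonal representation, let $s<w$ and $m<m'$, where $m$ and $m'$ are incomparable with both $s$ and $w$. Then $h_m$ and $h_{m'}$ are both greater than $\alpha(s,w)$, or both smaller.
\end{lemma}

\begin{proof}
Since $s\not<m'$, we have $x(\ell_{m'})\le x(r_s)$ or $y(\ell_{m'})\le y(r_s)$.

In the first case, $x(r_m)<x(\ell_{m'})<x(\ell_w)$. As $m\not<w$, it follows that $y(\ell_{m'})>y(r_m)\ge y(\ell_w)>y(r_s)$. So both heights are greater than $\alpha(s,w)$.

In the second case, $y(r_m)<y(\ell_{m'})\le y(r_s)<y(\ell_w)$. As $m\not<w$, it follows that $x(\ell_{m'})>x(r_m)\ge x(\ell_w)$. So both heights are smaller than $\alpha(s,w)$.
\end{proof}

\begin{lemma}\label{lem:reverse}
Suppose that $Q$ has a diagonal representation $\calR$ respecting $\calN$, and let $M$ be reversible. Then the order obtained by reversing $M$ also has a diagonal representation respecting $\calN$.
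\end{lemma}

\begin{proof}
We may assume that $|M|\ge2$ and that $\calR$ has integer coordinates. Since $M$ is connected, it contains a comparable pair. Choose $m<m'$ in $M$ with the \emph{largest} value of $\alpha(m,m')$, and let $p$ be the midpoint of $r_m$ and $\ell_{m'}$. By~\eqref{eq:alpha},
\begin{equation}\label{eq:midpoint}
r_m\ll p\ll\ell_{m'}\qquad\text{and}\qquad h(p)=\tfrac12(h_m+h_{m'})>\alpha(m,m').
\end{equation}
Apply the map $z\mapsto p+\lambda\mu(z)$ to the segments of $M$, and keep the other segments. Here $\lambda>0$ is so small that every new endpoint differs from $p$ by at most $\frac15$ in each coordinate.

In the rest of the proof, coordinates, heights and values of $\alpha$ refer to $\calR$. To verify a strict inequality involving at most two moved coordinates, it is enough to verify it with $p$ in place of the moved endpoints. Indeed, its slack is then at least $\frac12$, and the error is at most $\frac25$.

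\heading{The Order.}
Inside $M$, the order is reversed. Let $v\notin M$. If $v$ is smaller than $M$, then $r_v\ll\ell_m\ll p$. If $v$ is greater than $M$, then $p\ll\ell_v$. If $v$ is incomparable with $M$, then $r_v\le p$ would give $v<m'$, and $p\le\ell_v$ would give $m<v$. So some coordinate of $r_v$ is greater than that of $p$, and some coordinate of $\ell_v$ is smaller than that of $p$. In each case, the relation of $v$ to $M$ is unchanged.

Now fix $N\in\calN$, elements $s,w\in N$ with $s<w$ in the new order, and $v\notin N$. If none of $s,w,v$ lies in $M$, nothing has changed. If all three do, the conditions follow by mirroring and scaling. We go through the remaining cases.

\heading{Conditions (R1) and (R2).}
Suppose that $s<v$.
\begin{itemize}
\item Let $s,w\in M$ and $v\notin M$. Then $v$ is greater than all of $M$. Hence $w<v$, which implies (R1).
\item Let $s\in M$ and $w\notin M$. Since $M$ is free, we have $M\subseteq N$, and so $v\notin M$. The inequality in (R1) held in $\calR$, and it involves no moved endpoint.
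\item Let $s\notin M$ and $w\in M$. Then $s$ is smaller than all of $M$, so $M\subseteq N$ and $v\notin M$. Condition (R1) for $s,m',v$ in $\calR$ gives $x(p)<x(\ell_{m'})<x(\ell_v)$.
\item Let $s,w\notin M$ and $v\in M$. Again $s$ is smaller than all of $M$, and now $M\cap N=\emptyset$. Condition (R1) for $s,w,m$ in $\calR$ gives $x(\ell_w)<x(\ell_m)<x(p)$.
\end{itemize}
This proves (R1). The construction is symmetric under the mirror, so (R2) holds as well.

\heading{Condition (R3).}
Suppose that $v$ is incomparable with $s$ and $w$.
\begin{itemize}
\item Let $s,w\in M$ and $v\notin M$. In $\calR$ we have $w<s$. By (R3), the choice of $m,m'$ and~\eqref{eq:midpoint},
$$h_v<\alpha(w,s)\le\alpha(m,m')<y(p)-x(p).$$
\item Let $s\in M$ and $w\notin M$. Then $M\subseteq N$. So $v\notin M$, and $v$ is incomparable with all of $M$. Condition (R3) for $m,w,v$ in $\calR$ gives
$$h_v<y(r_m)-x(\ell_w)<y(p)-x(\ell_w).$$
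The case $s\notin M$ and $w\in M$ is its mirror image.
\item Let $s,w\notin M$ and $v\in M$. Then all of $M$ is incomparable with $s$ and $w$, and $h_v<\alpha(s,w)$ by (R3). Since $M$ is connected, Lemma~\ref{lem:twopairs} shows that every element of $M$ has height less than $\alpha(s,w)$. By~\eqref{eq:midpoint}, $h(p)<\alpha(s,w)$.
\end{itemize}
So the new representation respects $N$.
\end{proof}

\subsection{Finding the Reversals}

By the work of Gallai~\cite{gallai}, two orders with the same comparability graph differ by a sequence of reversals of autonomous sets. We need a sequence which uses only reversible sets. For linear orders, this is the idea of sorting a permutation by reversals without breaking common intervals~\cite{bbcp}. For general orders, we combine it with the following known lemma.

\begin{lemma}[Gallai~\cite{gallai}]\label{lem:gallai}
Color the pairs of a finite set with at least two elements by three colors, so that no triangle has all three colors. Then some color forms a disconnected graph on this set.
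\end{lemma}

\begin{proof}
Take a smallest counterexample. It has at least three elements. After deleting an element $z$, some color, say the first, is disconnected. By the triangle condition, all pairs between two given components of this color have the same color. Also, $z$ is joined to each component by the first color.

The element $z$ is joined by the second color to some element $a$, lying in a component $C$. In any other component, take an element $c$ joined to $z$ by the first color. The triangle $zac$ shows that $ac$ has the second color. So all pairs between $C$ and the other components have the second color. In the same way, some component $C'$ is joined to all other components only by the third color. This is impossible, whether or not $C=C'$.
\end{proof}

Let $Q$ and $P$ be orders on $B$ with the same comparability graph. A comparable pair is an \emph{inversion} if the two orders disagree on it, and an \emph{agreement} otherwise. The inversions form the \emph{inversion graph} on $B$. We say that a change of $Q$ brings it \emph{closer} to $P$ if it increases the number of components of this graph, or keeps this number and decreases the number of inversions.

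\begin{lemma}\label{lem:closer}
Suppose that $Q\ne P$, and that every member of $\calN$ is convex in both orders. Then $Q$ can be brought closer to $P$ by at most $|B|+1$ successive reversals of reversible sets.
\end{lemma}

\begin{proof}
Let $M$ be a component of the inversion graph with at least two elements. It is clearly connected.

To see that $M$ is autonomous, take an inversion $a<_Qb$, $b<_Pa$ in $M$, and an element $v\notin M$. The two orders agree on all pairs between $v$ and $M$. If $v<a$, then $v<b$ by the transitivity of $Q$. If $v<b$, then $v<a$ by the transitivity of $P$. Similarly, $v>a$ if and only if $v>b$. Since the inversions connect $M$, the element $v$ has the same relation to all of $M$.

To see that $M$ is free, let $N\in\calN$, and let $s\in N\setminus M$ be comparable with $M$, say smaller. If $N$ contains some but not all of $M$, there is an inversion between some $w\in M\cap N$ and $v\in M\setminus N$. Then $s<v<w$ in one of the two orders, contrary to convexity. So $M$ is reversible.

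If the agreements form a disconnected graph on $M$, we reverse $M$. This exchanges inversions and agreements inside $M$, so the number of components increases, and we are done. From now on, both the inversions and the agreements form connected graphs on $M$.

\heading{Layers and Blocks.}
Color the pairs of $M$ as inversions, agreements and incomparable pairs. By (T), no triangle has all three colors. By Lemma~\ref{lem:gallai}, the incomparability graph on $M$ is disconnected. We call its components \emph{layers}. By (T), each of $Q$ and $P$ orders the layers linearly.

A \emph{block} is a non-empty proper subset of $M$ which is a union of layers that are consecutive in both orders. In particular, every layer is a block. We observe:
\begin{itemize}
\item[($*$)] The set $M$ is not a disjoint union of two blocks.
\end{itemize}
Otherwise the pairs between the two blocks would be all inversions or all agreements, and the other of these two graphs would be disconnected.

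The inclusion-maximal blocks partition $M$. Indeed, suppose that two of them, $I$ and $J$, intersect. Their union is consecutive in both orders, so it equals $M$ by maximality. Then $I\setminus J$ and $J$ are blocks contradicting ($*$).

Next, \emph{a set $N\in\calN$ meeting two maximal blocks contains $M$}. By convexity, the layers met by $N$ are consecutive in both orders. Their union is not a block, so $N$ meets every layer. By ($*$), no layer lies at an end of both linear orders. So each layer lies between two others in $Q$ or in $P$, and by convexity it is contained in $N$.

\heading{Exchanging Two Blocks.}
Since the inversions connect $M$, the orders $Q$ and $P$ arrange the maximal blocks differently. So there are maximal blocks $I$ and $J$ such that $I$ immediately precedes $J$ in $Q$, while $J$ precedes $I$ in $P$. We first reverse $I\cup J$. Then we reverse each component of the comparability graph of $I$, and each component of the comparability graph of $J$.

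Let $K$ be any of these sets. It is connected, and it is autonomous when it is reversed. To check that it is free, let $N\in\calN$ meet $K$ and contain an element $s\notin K$ comparable with $K$. If $s\notin M$, then $M\subseteq N$ because $M$ is free. If $s\in M$, then $s$ lies in a maximal block disjoint from $K$, and again $M\subseteq N$. So $K$ is reversible.

Each comparable pair inside $I$ or inside $J$ is reversed twice. The only net effect is that the pairs between $I$ and $J$ cease to be inversions. This brings $Q$ closer to $P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reorder} for sets convex in $P$]
Assume that every member of $\calN$ is convex in $P$. As long as the current order has a representation respecting $\calN$, the members of $\calN$ are convex in it as well. So unless it equals $P$, Lemma~\ref{lem:closer} brings it closer to $P$. By Lemma~\ref{lem:reverse}, the new order again has a representation respecting $\calN$. After at most $|B|^3$ such rounds, we reach $P$.
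\end{proof}

\noindent Convexity in $P$ is necessary, since respected sets are convex. It is a standing hypothesis of Proposition~\ref{prop:reorder}, whose full statement is therefore: \emph{if $Q$ has a diagonal representation respecting $\calN$, then so does every order $P$ on $B$ which has the same comparability graph and in which all members of $\calN$ are convex.} We use the proposition only in this form.

\section{Extending Partial Representations}\label{sec:extend}

It remains to insert the deleted vertices. Each of them becomes a single point, and the old segments are only shortened or lengthened along their lines. As in the left-most representations of~\cite{kkorssv}, each new coordinate is pushed to the extreme position allowed by its constraints, and small shifts provide the strict inequalities.

\begin{proposition}\label{prop:extend}
Let $P$ be an order on the disjoint union of $B$ and a chain $u_1<\dots<u_k$. Let $N_i$ be the set of elements of $B$ incomparable with $u_i$. If $P|_B$ has a diagonal representation respecting $N_1,\dots,N_k$, then $P$ has a diagonal representation.
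\end{proposition}

Throughout this section, $<$ between elements refers to $P$. We start from a representation with integer coordinates, double all of them, and add $(1,1)$ to each right endpoint. This preserves the order and (R1)--(R3). Now left endpoints have even coordinates and right endpoints have odd ones. In particular,
\begin{equation}\label{eq:parity}
r_s\le\ell_w\quad\text{implies}\quad s<w.
\end{equation}

\heading{Placing the New Points.}
A \emph{$j$-pair} is a pair $(s,w)$ of elements of $N_j$ with $s<w$. Let $L$ be an integer greater than the absolute values of all coordinates. With $v$ ranging over $B$, we define
\begin{align*}
X_i&=\max\Bigl(\{-L\}\cup\{x(r_v):v<u_i\}\cup\{x(\ell_w):(s,w)\text{ is a $j$-pair},\ j\le i\}\Bigr),\\
Y_i&=\min\Bigl(\{L\}\cup\{y(\ell_v):v>u_i\}\cup\{y(r_s):(s,w)\text{ is a $j$-pair},\ j\ge i\}\Bigr).
\end{align*}
Both sequences are non-decreasing. Let $\eps=\frac1{4k+4}$, and represent $u_i$ by the point
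$$p_i=\bigl(X_i+2i\eps,\ \ Y_i-2(k+1-i)\eps\bigr).$$
Then $p_1\ll\dots\ll p_k$.

\heading{Trimming the Segments.}
For each $v\in B$, we move its endpoints at the constant height $h_v$ as follows.
\begin{itemize}
\item Let $i$ be the largest index with $u_i<v$, if there is one. If $x(\ell_v)\le X_i$, we move the left endpoint to the $x$-coordinate $X_i+(2i+1)\eps$.
\item Let $i$ be the smallest index with $v<u_i$, if there is one. If $y(r_v)\ge Y_i$, we move the right endpoint to the $y$-coordinate $Y_i-\bigl(2(k+1-i)+1\bigr)\eps$.
\end{itemize}
We denote the resulting points by $\ell'_v$ and $r'_v$, and keep $\ell_v$ and $r_v$ for the old ones. So $\ell_v\le\ell'_v$ and $r'_v\le r_v$.

We also use the nearest integer points. For a moved endpoint, these are $\bar\ell_v=(X_i,X_i+h_v)$ and $\bar r_v=(Y_i-h_v,Y_i)$, each with its own index $i$. For an endpoint which is not moved, $\bar\ell_v=\ell_v$ or $\bar r_v=r_v$, respectively. These points differ from $\ell'_v$ and $r'_v$ by less than $\frac12$ in each coordinate.

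\begin{lemma}\label{lem:cause}
If the left endpoint of $v$ is moved, then there are an index $j$ with $u_j<v$ and an element $w\in N_j$ such that
\begin{enumerate}
\item[(a)] $x(\bar\ell_v)=x(\ell_w)$ and $\bar\ell_v\le\ell_w$, and
\item[(b)] $h_v<\alpha(s,w)$ for every $s\in N_j$ with $s<w$.
\end{enumerate}
If the right endpoint of $z$ is moved, then there are an index $j'$ with $z<u_{j'}$ and an element $s\in N_{j'}$ such that $r_s\le\bar r_z$.
\end{lemma}

\begin{proof}
Let $i$ be the index used to move $\ell_v$, so $x(\ell_v)\le X_i$. The number $x(\ell_v)$ exceeds $-L$. It also exceeds $x(r_z)$ for every $z\in B$ with $z<u_i$, because then $z<v$. Hence $X_i=x(\ell_w)$, where $w$ is the second element of a $j$-pair with $j\le i$. In particular, $u_j<v$ and $v\notin N_j$.

Let $s\in N_j$ with $s<w$. Since $x(\ell_v)\le x(\ell_w)$, condition (R1) excludes $s<v$, and therefore also $w<v$. The relation $u_j<v$ excludes $v<s$ and $v<w$, as $s,w\in N_j$. So (R3) applies and gives (b). At least one such $s$ exists, so $h_v<h_w$ by~\eqref{eq:alpha}. This gives (a). The last statement is the mirror image of (a).
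\end{proof}

The key point is that the trimming destroys no incomparability, even when two facing endpoints are both moved.

\begin{lemma}\label{lem:trimming}
For $z,v\in B$, not necessarily distinct, $r'_z\ll\ell'_v$ holds if and only if $z<v$.
\end{lemma}

\begin{proof}
If $z<v$, then $r'_z\le r_z\ll\ell_v\le\ell'_v$. Conversely, let $r'_z\ll\ell'_v$. If neither of these two endpoints is moved, then $z<v$. By the mirror symmetry, we may assume that the left endpoint of $v$ is moved. Take $j$ and $w$ from Lemma~\ref{lem:cause}.

If the right endpoint of $z$ is moved, take also $j'$ and $s$ from that lemma. Otherwise, put $s=z$. Rounding to the nearest integer points gives $\bar r_z\le\bar\ell_v$, so in both cases
$$r_s\le\bar r_z\le\bar\ell_v\le\ell_w.$$
By~\eqref{eq:parity}, we have $s<w$. Further,
$$\alpha(s,w)=y(r_s)-x(\ell_w)\le y(\bar\ell_v)-x(\bar\ell_v)=h_v.$$
By Lemma~\ref{lem:cause}(b), $s\notin N_j$, so $s$ is comparable with $u_j$. The relation $u_j<s$ would give $u_j<w$, contrary to $w\in N_j$. Hence $s<u_j$.

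If the right endpoint of $z$ is not moved, this reads $z<u_j<v$. Otherwise, $s\in N_{j'}$ and $s<u_j$ force $j'<j$, and so $z<u_{j'}<u_j<v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
By Lemma~\ref{lem:trimming} with $z=v$, the relation $r'_v\ll\ell'_v$ never holds. The two points have the same height, so $\ell'_v\le r'_v$. Thus the trimmed segments and the points $p_i$ form a diagonal representation of some order $P'$. It agrees with $P$ on $B$ and on the chain.

\heading{All Relations of $P$ Hold.}
Let $v\in B$, and let $i$ be the largest index with $u_i<v$. Then $y(p_i)<Y_i\le y(\ell_v)\le y(\ell'_v)$. Also $x(p_i)<x(\ell'_v)$, because either the endpoint was moved just beyond $x(p_i)$, or $x(\ell_v)\ge X_i+1$. So $p_1\ll\dots\ll p_i\ll\ell'_v$. The relations $v<u_i$ are symmetric.

\heading{Removing the Extra Relations.}
Each relation of $P'$ which is not in $P$ compares some $u_i$ with some $w\in N_i$. Suppose that $p_i\ll\ell'_w$. We claim that
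\begin{equation}\label{eq:pred}
z<w\quad\text{implies}\quad z<u_i,\qquad\text{for every element $z$ of $P$.}
\end{equation}
If the left endpoint of $w$ had been moved, then $x(\ell'_w)=X_j+(2j+1)\eps$ for an index $j$ with $u_j<w$. Since $w\in N_i$, we would have $j<i$, and so $x(\ell'_w)<x(p_i)$, a contradiction. Hence $x(\ell_w)=x(\ell'_w)>X_i$, and $w$ is not the second element of an $i$-pair. So every $z<w$ is comparable with $u_i$ or equal to it. As $u_i\not<w$, only $z<u_i$ is possible. This proves~\eqref{eq:pred}.

We lengthen the segment of $w$ to the left until one coordinate of its left endpoint equals the corresponding coordinate of $p_i$. The new endpoint $\ell$ satisfies $p_i\le\ell$, but not $p_i\ll\ell$, so the extra relation disappears. If $z<w$, then by~\eqref{eq:pred} the current right endpoint $r$ of $z$ satisfies $r\ll p_i\le\ell$. So all relations of $P$ still hold. An extra relation in the other direction is removed symmetrically.

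Lengthening a segment creates no new relation. We can therefore remove the extra relations one at a time, and we end with a representation of $P$.
\end{proof}

\heading{Proofs of the Theorems.}
We now combine the three steps.

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
Let $P$ be an order whose incomparability graph $G$ has a tolerance representation, and let $\calN=\{N(u):u\in U\}$. By Lemmas~\ref{lem:diagonal} and~\ref{lem:respects}, the partial representation respects $\calN$ and represents an order with the same comparability graph as $P|_B$.

Each $N(u)$ is convex in $P|_B$. Indeed, let $s<v<w$ with $s,w\in N(u)$. Then $v<u$ would give $s<u$, and $u<v$ would give $u<w$. So $v\in N(u)$.

By Proposition~\ref{prop:reorder}, the order $P|_B$ has a diagonal representation respecting $\calN$. By Lemma~\ref{lem:unbounded}, the set $U$ is a chain of $P$. So Proposition~\ref{prop:extend} gives a diagonal representation of $P$. By Lemma~\ref{lem:diagonal}, $P$ is a bounded tolerance order.
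\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A bounded tolerance graph is a tolerance graph, and it is a cocomparability graph by Lemma~\ref{lem:diagonal}. For the converse, apply Theorem~\ref{thm:orders} to any order whose incomparability graph is the given graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
We look for a transitive orientation $P$ of the complement of $G$. If there is none, then $G$ has no bounded representation. Otherwise we follow the proof of Theorem~\ref{thm:orders}.

The reordering uses $O(n^4)$ reversals. The sets to be reversed are found in polynomial time, since they are given by connected components and by maximal blocks, and there are $O(n^2)$ candidates for a block. After each reversal we apply Lemma~\ref{lem:grid}, so the bit lengths stay below a fixed polynomial in $n$. The extension is given by explicit formulas, and it removes $O(n^2)$ extra relations. Each coordinate of an endpoint created in this last step is a coordinate of some $p_i$, possibly shifted by a height. Finally, Lemma~\ref{lem:diagonal} converts the segments into intervals and tolerances.
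\end{proof}

\section{Conclusions}

\heading{Asteroidal Triples.}
An \emph{asteroidal triple} is a set of three independent vertices, any two of which are joined by a path avoiding the closed neighborhood of the third. Cocomparability graphs have no such triple. One may ask whether this weaker property suffices in Theorem~\ref{thm:main}. It does not, as the following tolerance representation shows.
$$
\begin{array}{c|ccccccccc}
v&1&2&3&4&5&6&7&8&9\\\hline
a_v&10&12&9&10&9&20&9&20&50\\
b_v&11&40&13&40&60&30&13&21&60\\
t_v&1&1&4&4&5&99&99&99&99
\end{array}
$$
The edges are $13$, $14$, $15$, $17$, $23$, $24$, $25$, $26$, $27$, $28$, $35$, $37$, $45$, $46$, $56$ and $59$.

The sets $\{1,3,7\}$ and $\{2,4,5,6\}$ are cliques, so an asteroidal triple would contain one of the leaves $8$ and $9$. Its other two vertices would be non-adjacent to the neighbor of this leaf. So a triple containing $8$ is $\{1,8,9\}$, and a triple containing $9$ is $\{7,8,9\}$. Each possibility rules out the other, and there is no asteroidal triple.

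On the other hand, suppose that this is the incomparability graph of an order, say with $8<9$. Then (T) forces in turn $8<5$, $8<1$, $2<1$, $6<1$, $6<3$, $4<3$, $4<7$, $5<7$, $9<7$, $9<2$ and $9<8$, a contradiction.

\heading{Open Problems.}
Theorem~\ref{thm:algorithm} decides whether all unbounded vertices can be avoided. The natural next step is to minimize their number.

\begin{problem}
Given a tolerance representation of a graph, can one find in polynomial time a representation of the same graph with the fewest unbounded vertices?
\end{problem}

The distinction between proper and unit representations also exists for tolerance graphs, where it gives two different classes~\cite{bfil}. We recall the following question; see~\cite{gt,msz}.

\begin{problem}
What is the complexity of recognizing proper tolerance graphs and unit tolerance graphs?
\end{problem}

\end{document}
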